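\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hc}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\ag}{\mathfrak a}
\newcommand{\bg}{\mathfrak b}
\newcommand{\dg}{\mathfrak d}
\newcommand{\kg}{\mathfrak k}
\newcommand{\nil}{\mathfrak n}
\newcommand{\ug}{\mathfrak u}
\newcommand{\pu}{p_{\mathfrak u}}
\newcommand{\pb}{p_{\mathfrak b}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GJ}{\mathrm G_{\mathcal J}}
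\newcommand{\UJ}{\mathrm U_{\mathcal J}}
\newcommand{\Bor}{\mathrm B}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Symplectic leaves of the restricted Grassmannians]{Banach Poisson--Lie doubles and symplectic leaves of the restricted Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every symmetrically normed operator ideal defines a Grassmannian of a polarized Hilbert space. In Part~1 we show that all these Grassmannians, in particular those modelled on the Schatten classes $L_p$, $1\le p\le\infty$, carry a Bruhat--Poisson structure defined on the whole cotangent bundle. It is homogeneous under a single Banach Poisson--Lie group, which contains both the restricted unitary group and the full triangular group.

In Part~2 we determine all the symplectic leaves and their closures. Each leaf is a cell, in general infinite-dimensional, with an explicit global chart. On the restricted Grassmannian the closures of the leaves are Schubert varieties indexed by possibly infinite Young diagrams. An orbit of the triangular group is a leaf only if it is a finite-dimensional Schubert cell. Any other orbit contains a continuum of leaves, each dense in it. This extends a theorem of Tumpach and corrects its last assertion.

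\medskip
\noindent{\it Keywords:} restricted Grassmannian; Poisson--Lie groups; symplectic leaves; Schubert varieties; operator ideals.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Bruhat--Poisson structure of a complex flag manifold was studied by Lu and Weinstein in \cite{LW90}. It is covariant under a compact Poisson--Lie group and under the dual triangular group, and its symplectic leaves are the Schubert cells. Tumpach \cite{T20} constructed it on the restricted Grassmannian $\Gr_\res$ of \cite{PS88}, which is modelled on Hilbert--Schmidt operators and is related to the KdV hierarchy by \cite{SW85}. By \cite[Theorem~0.3]{T20}, the projection $\mathrm U_\res\to\Gr_\res$ and the actions of the restricted unitary group $\mathrm U_\res$ and of the triangular group $\Bor^+_\res$ are Poisson maps. The Poisson tensors of the two groups are defined there on proper subbundles of the cotangent bundles.

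The same theorem asserts that the symplectic leaves are the Schubert cells and coincide with the orbits of $\Bor^+_\res$. However, the Schubert cells of \cite{PS88} are finite-dimensional and countable in number, so they do not cover $\Gr_\res$. This leads to the following problem.

\begin{question}
For which operator ideals does the Grassmannian have a Bruhat--Poisson structure? What are its symplectic leaves, and how are they related to the orbits of the triangular group?
\end{question}

There are two main obstacles:
\begin{itemize}
\item for the Schatten class $L_p$ with $p<2$, the product of two operators of the dual class need not have a trace, and for $p=1$ and $p=\infty$ the triangular truncation is unbounded;
\item even for $p=2$, the characteristic subspace turns out not to be closed at any point outside the Schubert cells.
\end{itemize}

Several papers have continued \cite{T20}. The full unitary group was made into a Poisson--Lie group, with respect to its precotangent bundle, in \cite{TG23}. Lax equations on Schatten classes are studied in \cite{GT25}, and the Drinfeld correspondence in \cite{R26}. The $L_p$-Grassmannian is realized as an affine coadjoint orbit for $1\le p\le2$ in \cite{TT26}. Closest to the present paper is the announcement \cite{Ta26}. It states that the $L_p$-Grassmannian inherits a Poisson structure from its unitary group, and that the leaves of a Banach Poisson--Lie \emph{group} are dressing orbits provided that the isotropy subgroups are split. We have seen only its abstract, which does not give the range of $p$. We know of no earlier description of the leaves of $\Gr_\res$ outside the Schubert cells.

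Our results use the following notation. The Hilbert space $\Hc$ has an orthonormal basis $\{|n\rangle\}_{n\in\mathbb Z}$, the closed span of $\{|m\rangle:m\ge n\}$ is $F_n$, and $\Hc_+=F_0$. We write $P_W$ for the orthogonal projection onto $W$. An operator is \emph{triangular} if it preserves every $F_n$, and $\Bor$ is the group of all bounded triangular operators with positive diagonal and bounded triangular inverse. Let $\J$ be a symmetrically normed ideal, possibly the algebra $L_\infty$ of all bounded operators. Let $\J_0$ be the closure of the finite rank operators in $\J$, and $\J'$ the dual of $\J_0$. The Grassmannian $\Gr_\J$ consists of the closed subspaces $W$, of infinite dimension and codimension, with $P_W-P_{\Hc_+}\in\J$. Thus $\Gr_{L_2}=\Gr_\res$. Finally, $\GJ$ is the group of operators $g$ such that the blocks $\Hc_+\to\Hc_+^\perp$ of $g$ and $g^{-1}$ belong to $\J$, and $\UJ$ is its unitary subgroup.

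Part~1 answers the first half of the question. Section~1 fixes the setting. Section~2 introduces a Manin triple which does not depend on $\J$, and Section~3 uses it to prove the following result, in which $\GJ$ plays the role of the Drinfeld double.

\begin{theorem}[Theorems \ref{double} and \ref{bruhat}]
For every symmetrically normed ideal $\J$, the manifolds $\GJ$ and $\Gr_\J$ carry Poisson structures, defined on the whole cotangent bundle and admitting Hamiltonian vector fields, such that:
\begin{enumerate}
\item $\GJ$ is a Poisson--Lie group, with Poisson--Lie subgroups $\UJ$ and $\Bor$;
\item the projections from $\GJ$ and $\UJ$ onto $\Gr_\J$ are Poisson maps;
\item the actions of $\GJ$, $\UJ$ and $\Bor$ on $\Gr_\J$ are Poisson maps.
\end{enumerate}
For $\J=L_2$ the structure on $\Gr_\J$ is that of \cite{T20}.
\end{theorem}

Part~2 answers the second half. The leaves are found in Section~4 and their closures in Section~5, with no restriction on the ideal and no splitting hypothesis. Below, $[V:W]$ denotes the relative dimension of two subspaces whose projections differ by a compact operator.

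\begin{theorem}[Theorems \ref{leaves} and \ref{closure}]
Let $W\in\Gr_\J$. Set $\nil_W=P_W\J'(1-P_W)$, and let $\kg_W$ be the space of triangular operators in $\nil_W$. For $y\in\nil_W$ write $1+y=ub$ with $u$ unitary and $b\in\Bor$.
\begin{enumerate}
\item The map $y\mapsto bW$ induces a smooth bijection from the Banach space $\nil_W/\kg_W$ onto the symplectic leaf $\Lc_W$ through $W$. With this chart, $\Lc_W$ is a weakly symplectic integral manifold of the characteristic distribution.
\item The closure of $\Lc_W$ consists of the subspaces $V$ with $P_V-P_W\in\J_0$ and $[V:W]=0$ which, in the case where $W+\Hc_+$ is closed, also satisfy the Schubert conditions $[V\cap F_n:W\cap F_n]\ge0$ for all $n$.
\end{enumerate}
\end{theorem}

Section~6 compares leaves and orbits. It shows that the last assertion of \cite[Theorem~0.3]{T20} holds on the union of the Schubert cells and fails at every other point.

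\begin{theorem}[Theorems \ref{varieties}, \ref{cells} and \ref{wild}]
Suppose that $\J=\J_0$, for instance that $\J=L_p$ with $1\le p<\infty$.
\begin{enumerate}
\item Each leaf is a dense subset of a $\Bor$-orbit. The closures of the leaves are in bijection with the pairs $(k,\lambda)$, where $k\in\mathbb Z$ and $\lambda$ is a finite or infinite Young diagram.
\item A leaf is a whole $\Bor$-orbit if and only if it is a Schubert cell, if and only if it is finite-dimensional, if and only if it is strongly symplectic. Every other $\Bor$-orbit contains a continuum of leaves.
\item No countable family of Borel functions which are constant on the leaves separates the leaves.
\end{enumerate}
For $\J=L_2$ one may replace $\Bor$ by $\Bor^+_\res$.
\end{theorem}

As an application we show that a KdV soliton moves through a continuum of leaves. The KdV flow is therefore not Hamiltonian for the Bruhat--Poisson structure.

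\part{The Bruhat--Poisson structure for an arbitrary ideal}

In this Part we construct the Poisson structures. The main idea is to impose different summability conditions on the two off-diagonal blocks of an operator. Only Hilbert--Schmidt operators then have to be truncated.

\section{Preliminaries}

We collect here the definitions used throughout. Manifolds and dual spaces are taken over $\mathbb R$.

\subsection{Banach Poisson manifolds}
We use the notion of \cite{OR03,BGT18}, which is more demanding than the generalized notion of \cite{T20}.

\begin{definition}
A \textbf{Banach Poisson manifold} is a Banach manifold $M$ with a smooth bundle map $\pi^\sharp:T^*M\to TM$ such that $\pi(\xi,\eta):=\eta(\pi^\sharp\xi)$ is skew-symmetric and the bracket $\{f,h\}=\pi(df,dh)$ of locally defined smooth functions satisfies the Jacobi identity. A smooth map $\phi$ is \textbf{Poisson} if $T\phi\circ\pi^\sharp\circ T\phi^*=\pi^\sharp$ at every point. A \textbf{Poisson--Lie group} is a Banach Lie group with a Poisson structure for which multiplication is Poisson.
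\end{definition}

\begin{remark}\label{general}
In a chart one has
\[
\{f,\{g,h\}\}=d^2h(\pi^\sharp df,\pi^\sharp dg)-d^2g(\pi^\sharp df,\pi^\sharp dh)+dh\bigl((D_{\pi^\sharp df}\pi^\sharp)\,dg\bigr).
\]
\begin{enumerate}
\item The second derivatives cancel in the cyclic sum. It therefore suffices to check the Jacobi identity on linear functions.
\item Let $M'\subset M$ be given in charts by a closed, not necessarily complemented, subspace, and suppose that $\Ran\pi^\sharp_m\subset T_mM'$ for $m\in M'$. By skew-symmetry $\pi^\sharp_m$ vanishes on the annihilator of $T_mM'$, so by the Hahn--Banach theorem it induces a map $T_m^*M'\to T_mM'$. By (1) this makes $M'$ a Poisson manifold, and the inclusion is Poisson.
\item Let $q:M\to M'$ be a smooth surjection with smooth local sections. If the value of $Tq\circ\pi^\sharp\circ Tq^*$ at $m$ depends only on $q(m)$, it defines a Poisson structure on $M'$ for which $q$ is Poisson.
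\end{enumerate}
\end{remark}

\subsection{Operator ideals and block algebras}
Let $E_n$ be the projection onto $F_n$. Put $E_n^\perp=1-E_n$, $\Pi_N=E_{-N}-E_N$, $p_+=E_0$ and $p_-=E_0^\perp$. The blocks of an operator are written $x_{+-}=p_+xp_-$, and so on. We denote by $\mathcal K$ the compact operators, by $\ug$ the bounded skew-Hermitian operators, and by $\bg$ the bounded triangular operators with real diagonal.

A \textbf{symmetrically normed ideal} is a non-zero two-sided ideal $\J$ of $L_\infty$ with a complete norm which satisfies $\|AXC\|_\J\le\|A\|\,\|X\|_\J\|C\|$ and equals the operator norm on operators of rank one. It contains $L_1$, its norm is invariant under adjoints, and either $\J\subset\mathcal K$ or $\J=L_\infty$ (see \cite{Sim79}). The dual of $\J_0$ is the symmetrically normed ideal $\J'$ of bounded operators $y$ for which
\[
\|y\|_{\J'}=\sup\{|\Tr yX|:\ X\text{ of finite rank},\ \|X\|_\J\le1\}
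\]
is finite. For example $L_p'=L_q$ whenever $1\le p\le\infty$ and $1/p+1/q=1$. For $y\in\J'$ and $X\in\J$, testing against finite rank contractions shows that $yX$ and $Xy$ have trace norm at most $\|y\|_{\J'}\|X\|_\J$.

With respect to $\Hc=\Hc_+\oplus\Hc_+^\perp$, define the Banach spaces
\[
\g=\begin{pmatrix}L_\infty&L_\infty\\ \J&L_\infty\end{pmatrix},\quad
\g_0=\begin{pmatrix}\mathcal K&\mathcal K\\ \J_0&\mathcal K\end{pmatrix},\quad
\dg=\begin{pmatrix}L_2&L_\infty\\ L_1&L_2\end{pmatrix},\quad
\ag=\begin{pmatrix}L_1&\J'\\ L_1&L_1\end{pmatrix}.
\]
Thus $\ag\subset\dg\subset\g$, and $\g_0$ is the closure of the finite rank operators in $\g$. If $x$ has trace class diagonal blocks, put $\tau(x)=\Im(\Tr x_{++}+\Tr x_{--})$. This is the imaginary part of the restricted trace of \cite{GO10}.

\begin{lemma}\label{algebras}
The spaces $\g$ and $\dg$ are algebras, and $\g_0$ and $\ag$ are two-sided ideals of $\g$, all products being continuous. The form $\langle x,y\rangle:=\tau(xy)$ is defined and continuous on $\ag\times\g$ and on $\dg\times\dg$, and in both cases $\tau(xy)=\tau(yx)$. It identifies $\ag$ with $\g_0^*$.
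\end{lemma}

\begin{proof}
The first assertion follows by block multiplication, since $\J\J'$, $\J'\J$ and $L_2L_2$ lie in $L_1$. In both cases of the second assertion, all the products $x_{\alpha\beta}y_{\beta\alpha}$ and $y_{\beta\alpha}x_{\alpha\beta}$ are trace class. Moreover $\Tr AC=\Tr CA$ whenever $A,C$ are bounded and both products are trace class \cite[Corollary~3.8]{Sim79}. The last assertion follows from $\mathcal K^*=L_1$ and $\J_0^*=\J'$.
\end{proof}

For $\xi\in\g^*$ we denote by $\xi^\natural\in\ag$ its restriction to $\g_0$.

\subsection{The groups and the Grassmannian}\label{grass}
The group $\GJ$ is the group of units of $\g$. Its unitary subgroup $\UJ$ is a Lie subgroup with Lie algebra $\ug\cap\g$, and consists of the unitaries $u$ with $[u,p_+]\in\J$. The group $\Bor$ is open in the closed real subalgebra $\bg$ of $\g$.

Put $Q_W=1-P_W$. \emph{The letters $P$ and $Q$ always stand for $P_W$ and $Q_W$.} Note that
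\begin{equation}\label{diff}
P_V-P_W=Q_WP_V-P_WQ_V .
\end{equation}
If $W=g\Hc_+$ with $g\in\GJ$, then $p_-P=p_-gp_+g^{-1}P$ and $Qp_+=Qgp_-g^{-1}p_+$ lie in $\J$, so $W\in\Gr_\J$. Conversely, if $W\in\Gr_\J$, any unitary mapping $\Hc_+$ onto $W$ lies in $\UJ$. Hence $\GJ$ and $\UJ$ act transitively on $\Gr_\J$. Conjugating by $\UJ$, we see that $A\mapsto QAP$ is continuous from $\g$ to $\J$, and that
\[
\nil_W:=P\J'Q=P\ag Q=\{y\in\ag:\ \Ran y\subset W\subset\ker y\}.
\]
The product of two elements of $\nil_W$ is zero, and $g\nil_Wg^{-1}=\nil_{gW}$ for $g\in\GJ$.

The manifold $\Gr_\J$ has the usual charts $Z\mapsto(1+Z)W$, where $Z\in T_W\Gr_\J=Q\J P$. Its topology is given by the complete metric $d(V,W)=\|P_V-P_W\|_\J$. In these charts $\GJ$ acts by linear fractional maps, hence smoothly, and $A\in\g$ generates the vector field $W\mapsto QAP$. The maps $Z\mapsto1+Z$ give smooth local sections of the orbit maps.

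For $\xi\in T_W^*\Gr_\J$, let $\xi^\natural\in\ag$ be the restriction to $\g_0$ of the form $A\mapsto\xi(QAP)$. Then $\xi^\natural\in\nil_W$. Conversely we regard $y\in\nil_W$ as the covector $\langle y,\cdot\rangle$, for which $y^\natural=y$. If $\J=\J_0$, every covector is of this form.

\section{A Manin triple and its Iwasawa decomposition}

The algebra $\dg$ contains the spaces $\nil_W$ for all $\J$ and all $W\in\Gr_\J$. We show in this Section that it splits into a unitary and a triangular part, and that the corresponding group splits as well.

\subsection{The Manin triple}

\begin{proposition}\label{manin}
One has $\dg=(\ug\cap\dg)\oplus(\bg\cap\dg)$, with continuous projections $\pu$ and $\pb$. Both summands are isotropic Lie subalgebras, and $\ug\cap\dg\subset\g_0$. The operator $R=\frac12(\pu-\pb)$ is skew-symmetric, and
\begin{equation}\label{YB}
\sum_{\mathrm{cyclic}}\langle[Rx_1,Rx_2],x_3\rangle=-\tfrac14\langle[x_1,x_2],x_3\rangle\qquad(x_i\in\dg).
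\end{equation}
\end{proposition}

\begin{proof}
For $x\in\dg$, let $\ell$ be the matrix obtained by keeping the entries $\langle m|x|n\rangle$ with $m<n$. It is Hilbert--Schmidt, with $\ell_{-+}=x_{-+}$ and $\ell_{+-}=0$. Put $\pu x=\ell-\ell^*+i\,\Im\operatorname{diag}(x)$. Then $\pu x\in\ug\cap\dg$ and $x-\pu x\in\bg$, while $\ug\cap\bg=0$. The elements of $\ug\cap\dg$ are Hilbert--Schmidt with trace class off-diagonal blocks, so they lie in $\g_0$. The product of two of them has real trace, and the product of two elements of $\bg$ has real diagonal. This proves isotropy, and hence the skew-symmetry of $R$.

The form $\langle[x_1,x_2],x_3\rangle$ is alternating by Lemma~\ref{algebras}. To prove \eqref{YB} we may suppose that $Rx_i=\frac12s_ix_i$ with $s_i=\pm1$. If the three signs agree, both sides vanish by isotropy. Otherwise $s_1s_2+s_2s_3+s_3s_1=-1$.
\end{proof}

\begin{lemma}\label{spectrum}
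Every non-zero point of the spectrum of $\beta\in\bg\cap\dg$ is a diagonal entry of $\beta$.
\end{lemma}

\begin{proof}
Suppose that $z\ne0$ is not a diagonal entry. Since $\beta_{++}$ and $\beta_{--}$ are compact, $E_N\beta E_N$ and $E_{-N}^\perp\beta E_{-N}^\perp$ have norm less than $|z|$ for large $N$. With respect to $1=E_N+\Pi_N+E_{-N}^\perp$, the operator $\beta-z$ is then block triangular with invertible diagonal blocks.
\end{proof}

\subsection{The Iwasawa decomposition}
Let $\mathrm D\subset\GJ$ be the Banach Lie group of operators $g$ with $g^{\pm1}\in1+\dg$. Let $\mathrm U_\dg$ be its unitary subgroup and $\Bor_\dg=\Bor\cap\mathrm D$. For the Schatten groups with $1<p<\infty$, the analogue of the next result is proved in \cite{Bel09}.

\begin{proposition}\label{iwasawa}
Every invertible operator $g$ is uniquely a product $ub$ with $u$ unitary and $b\in\Bor$. Multiplication $\mathrm U_\dg\times\Bor_\dg\to\mathrm D$ is a diffeomorphism.
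\end{proposition}

\begin{proof}
Let $u|n\rangle$ be the unit vector of $gF_n\ominus gF_{n+1}$ whose inner product with $g|n\rangle$ is positive. The spaces $gF_n$ have zero intersection and dense union, so $u$ is unitary, $uF_n=gF_n$, and $b=u^{-1}g\in\Bor$. A unitary element of $\Bor$ is diagonal and positive, hence equal to $1$. This gives uniqueness.

Let $g\in\mathrm D$. From $u=gb^{-1}$ and $u^*=bg^{-1}$ we see that $u_{-+}$ and $(u^*)_{-+}$ are trace class, and that $u$ and $u^*$ are both triangular modulo $L_2$. Hence $u-\operatorname{diag}(u)\in L_2$. Since the columns of $u$ are unit vectors, $\sum_n(1-|u_{nn}|^2)<\infty$. Moreover $u\equiv(1+g_{+-})b^{-1}$ modulo $L_2$, so $(u_{nn})$ differs from the positive sequence $(1/b_{nn})$ by an element of $\ell^2$. It follows that $(u_{nn}-|u_{nn}|)\in\ell^2$, and so $u-1\in L_2$. Thus $u\in\mathrm U_\dg$ and $b\in\Bor_\dg$.

Multiplication is therefore bijective. It is a local diffeomorphism at $(1,1)$ by Proposition~\ref{manin}, and everywhere by left and right translation.
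\end{proof}

\section{The Poisson--Lie group $\GJ$ and the Grassmannian}

We now equip $\GJ$ with the Sklyanin bracket of $R$ and push it down to $\Gr_\J$. The algebra is that of the finite-dimensional case \cite{STS85}. Lemma~\ref{algebras} allows us to permute cyclically, under $\tau$, any product of elements of $\g$ in which one factor lies in $\ag$.

\subsection{The double}
Since $\GJ$ is open in $\g$, we have $T_g^*\GJ=\g^*$. For $\xi\in\g^*$ and $a=\xi^\natural$, set
\begin{equation}\label{Lambda}
\Lambda_g\xi=R(ga)\,g-g\,R(ag)=\pu(ga)\,g-g\,\pu(ag)=g\,\pb(ag)-\pb(ga)\,g .
\end{equation}
The three expressions agree because $R=\pu-\frac12=\frac12-\pb$.

\begin{theorem}\label{double}
The map $\Lambda$ makes $\GJ$ a Banach Poisson--Lie group, and $\UJ$ and $\Bor$ are Poisson--Lie subgroups.
\end{theorem}

\begin{proof}
The map $g\mapsto\Lambda_g\in L(\g^*;\g)$ is a continuous quadratic polynomial. By the second expression in \eqref{Lambda}, $\Lambda_g$ takes values in $\g_0$. Let $\xi_1,\xi_2,\xi_3\in\g^*$, viewed as linear functions, and put
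\[
a_i=\xi_i^\natural,\quad x_i=ga_i,\quad x_i'=a_ig,\quad X_i=Rx_i,\quad X_i'=Rx_i'.
\]
Then $\{\xi_2,\xi_3\}(g)=\langle a_3,\Lambda_g\xi_2\rangle=\langle Rx_2,x_3\rangle-\langle Rx_2',x_3'\rangle$, which is skew-symmetric. Differentiating along $v=X_1g-gX_1'$ gives
\begin{align*}
\{\xi_1,\{\xi_2,\xi_3\}\}
&=\langle X_2,va_3\rangle-\langle X_3,va_2\rangle-\langle X_2',a_3v\rangle+\langle X_3',a_2v\rangle\\
&=\tau(x_3X_2X_1-x_2X_3X_1)+\tau(x_3'X_1'X_2'-x_2'X_1'X_3')\\
&\qquad+(c_{231}-c_{312})+(c_{213}-c_{321}),
\end{align*}
where $c_{ijk}=\tau(a_iX_jgX_k')$. The last line disappears in the cyclic sum. By \eqref{YB}, what remains is
\[
\tfrac14\langle[x_1,x_2],x_3\rangle-\tfrac14\langle[x_1',x_2'],x_3'\rangle ,
\]
which vanishes because $x_i'=g^{-1}x_ig$. By Remark~\ref{general}(1), $\Lambda$ is a Poisson structure.

The pull-back of $\xi$ by multiplication at $(g,h)$ is the pair of forms $A\mapsto\xi(Ah)$ and $A\mapsto\xi(gA)$, whose restrictions to $\g_0$ are $ha$ and $ag$. Multiplication is Poisson because
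\[
\bigl(R(gha)g-gR(hag)\bigr)h+g\bigl(R(hag)h-hR(agh)\bigr)=\Lambda_{gh}\xi .
\]
Finally, the second expression in \eqref{Lambda} is tangent to $\UJ$ when $g\in\UJ$, and the third lies in $\bg$ when $g\in\Bor$. We conclude by Remark~\ref{general}(2).
\end{proof}

\subsection{The Bruhat--Poisson structure}

\begin{theorem}\label{bruhat}
The formula
\begin{equation}\label{sharp}
\pi_W^\sharp\xi=Q\,\pu(\xi^\natural)P=-Q\,\pb(\xi^\natural)P,\qquad\xi\in T^*_W\Gr_\J,
\end{equation}
makes $\Gr_\J$ a Banach Poisson manifold. The projection $q:\GJ\to\Gr_\J$, $g\mapsto g\Hc_+$, and the action $\GJ\times\Gr_\J\to\Gr_\J$ are Poisson maps, and so are their restrictions to $\UJ$ and $\Bor$.
\end{theorem}

\begin{proof}
Let $W=q(g)$ and $y=\xi^\natural\in\nil_W$. Since $T_gq(A)=QAg^{-1}P$, the restriction of $T_gq^*\xi$ to $\g_0$ is $a=g^{-1}y$. Now $ag\in\nil_{\Hc_+}\subset\bg$, so $\Lambda_g(T_gq^*\xi)=\pu(y)g$. Its image under $T_gq$ is $Q\pu(y)P$, which does not depend on the choice of $g$. By Remark~\ref{general}(3), $\pi$ is a Poisson structure and $q$ is Poisson.

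The composition of the action with the surjective Poisson map $\mathrm{id}\times q$ equals the composition of $q$ with multiplication, which is Poisson. Hence the action is Poisson. The last assertion follows from Theorem~\ref{double}.
\end{proof}

\begin{remark}
For $y_1,y_2\in\nil_W$ one has $\pi_W(y_1,y_2)=\langle y_1,\pb y_2\rangle$. When $\J=L_2$ this is the expression of the Bruhat--Poisson tensor obtained in the proof of \cite[Theorem~9.1]{T20}. That paper uses the opposite sign on the triangular group, which accordingly acts there on the right, by $W\mapsto b^{-1}W$.
\end{remark}

\part{Symplectic leaves and Schubert varieties}

In finite dimensions the range of $\pi_W^\sharp$ is the tangent space to the $\Bor$-orbit, because the two have the same annihilator. In infinite dimensions this argument only compares their closures. We therefore construct the leaves directly in Section~4, compute their closures in Section~5, and compare them with the orbits in Section~6.

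\section{Global charts on the symplectic leaves}

In this Section and the next one the ideal $\J$ is arbitrary.

\subsection{Leaves and the characteristic distribution}

\begin{definition}
The spaces $\Ran\pi_W^\sharp$ form the \textbf{characteristic distribution}. A \textbf{cotangent path} is a $C^1$ path $W(t)$ with $\dot W(t)=\pi^\sharp\xi(t)$ for some continuous path of covectors $\xi(t)$ above it. The \textbf{symplectic leaf} $\Lc_W$ is the set of points joined to $W$ by a finite succession of cotangent paths.
\end{definition}

Every trajectory of a Hamiltonian vector field is a cotangent path. Let $\kg_W$ be the closed subspace of triangular operators in $\nil_W$. They have square zero, hence zero diagonal, so $\kg_W=\nil_W\cap\bg$.

For $y\in\nil_W$, the operator $1+y$ lies in $\mathrm D$, has inverse $1-y$, and preserves $W$. Using Proposition~\ref{iwasawa}, define a smooth map $\Phi_W:\nil_W\to\Gr_\J$ by
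\begin{equation}\label{Phi}
1+y=ub,\qquad\Phi_W(y)=bW=u^{-1}W .
\end{equation}
This is a dressing transformation in the sense of \cite{STS85,LW90}. In finite dimensions, related constructions give coordinates on Schubert cells \cite{Lu99} and symplectic groupoids of Poisson homogeneous spaces \cite{BCST08}.

\begin{lemma}\label{kernel}
For $y\in\nil_W$, the conditions $\pi_W^\sharp y=0$, $\Phi_W(y)=W$ and $y\in\kg_W$ are equivalent.
\end{lemma}

\begin{proof}
If $y\in\kg_W$, then $\pu y=0$ and $u=1$, so the other two conditions hold.

Suppose that $\pi^\sharp_Wy=0$. The compact skew-Hermitian operator $X=\pu y$ then commutes with $P$. Since $y$ vanishes on $W$ and $y^*$ on $W^\perp$, the operator $\beta=\pb y=y-X$ satisfies $\beta=-X$ on $W$ and $\beta^*=X$ on $W^\perp$. If $X\ne0$, then $\beta$ or $\beta^*$ has a non-real eigenvalue, contrary to Lemma~\ref{spectrum}. Hence $y=\beta\in\kg_W$.

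Suppose that $\Phi_W(y)=W$. Then $u$ commutes with $P$, and we have $b=u^{-1}$ on $W$ and $b^*=u$ on $W^\perp$. By Lemma~\ref{spectrum} the spectrum of $b$ is positive, so $1$ is the only possible eigenvalue of $u$. As $u-1$ is compact and normal, $u=1$ and $y=b-1\in\kg_W$.
\end{proof}

\begin{lemma}\label{translate}
Let $y,y'\in\nil_W$, $1+y=ub$ and $V=\Phi_W(y)$. Then $u^{-1}y'u=by'b^{-1}\in\nil_V$, and
\begin{equation}\label{add}
\Phi_W(y+y')=\Phi_V(u^{-1}y'u),\qquad T_y\Phi_W(y')=-\pi_V^\sharp(u^{-1}y'u).
\end{equation}
The derivative of $u$ in the direction $y'$ is $u\,\pu(u^{-1}y'u)$.
\end{lemma}

\begin{proof}
Since $yy'=y'y=0$, we have $u^{-1}y'u=b(1-y)y'(1+y)b^{-1}=by'b^{-1}$. Write $1+u^{-1}y'u=u'b'$. Then
\[
1+y+y'=(1+y')ub=(uu')(b'b),
\]
which gives the first formula. Replace $y'$ by $ty'$. At $t=0$ the derivatives of $u'$ and $b'$ are $\pu(u^{-1}y'u)$ and $\pb(u^{-1}y'u)$, which gives the other two.
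\end{proof}

\subsection{Every leaf is a cell}

\begin{theorem}\label{leaves}
Let $W\in\Gr_\J$.
\begin{enumerate}
\item One has $\Lc_W=\Phi_W(\nil_W)$. In particular $\Lc_W\subset\Bor W$.
\item The map $\Phi_W$ induces a smooth injection $\nil_W/\kg_W\to\Gr_\J$. At each point its derivative is injective, with range the characteristic subspace. Two such charts of the same leaf differ by an affine isometry for the norm of $\J'$.
\item The formula $\omega(\pi^\sharp\xi,\pi^\sharp\eta)=\pi(\xi,\eta)$ defines a smooth weak symplectic form on $\Lc_W$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{add} the sets $\Phi_W(\nil_W)$ form a partition of $\Gr_\J$, and $t\mapsto\Phi_W(ty)$ is a cotangent path. It remains to show that a cotangent path $W(t)$ starting at $W$ stays in $\Phi_W(\nil_W)$. The path $y(t)=\xi(t)^\natural\in\nil_{W(t)}$ is continuous in $\dg$. Solve the linear equations
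\[
\dot v=\pu(y)\,v,\qquad\dot b=-\pb(y)\,b,\qquad v(0)=b(0)=1,
\]
in $\mathrm U_\dg$ and $\Bor_\dg$. By \eqref{sharp}, $v(t)^{-1}W(t)$ has zero derivative. Hence $W(t)=v(t)W$, and $m:=v^{-1}yv$ takes values in $\nil_W$. The operator $g=v^{-1}b$ satisfies $\dot g=-mg$. Since products vanish in $\nil_W$, the solution is $g(t)=1-\int_0^tm$. Therefore $W(t)=\Phi_W\bigl(-\int_0^tm\bigr)$.

(2) In the notation of Lemma~\ref{translate}, the map $y'\mapsto u^{-1}y'u=by'b^{-1}$ is an isometry of $\nil_W$ onto $\nil_V$ which carries $\kg_W$ onto $\kg_V$. By \eqref{add} and Lemma~\ref{kernel}, each of the conditions $\Phi_W(y+y')=\Phi_W(y)$ and $T_y\Phi_W(y')=0$ is then equivalent to $y'\in\kg_W$. A smooth map which is invariant under a closed subspace induces a smooth map on the quotient. Indeed, its derivatives factor through the quotient, and the Taylor estimates follow by choosing representatives of almost minimal norm. The remaining assertions are contained in \eqref{add}.

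(3) The form $\omega$ is well defined and non-degenerate, because $\pi(\xi,\eta)=\eta(\pi^\sharp\xi)$ is skew-symmetric. For constant vectors $y_1,y_2,y_3\in\nil_W$ put $x_i=u^{-1}y_iu$, so that $x_ix_j=0$. Then $\Phi_W^*\omega(y_2,y_3)=\langle Rx_2,x_3\rangle$, so $\Phi_W^*\omega$ is smooth. By Lemma~\ref{translate}, the derivative of $x_j$ along $y_1$ is $[x_j,\pu x_1]=[x_j,Rx_1]$. The derivative of $\langle Rx_2,x_3\rangle$ along $y_1$ is therefore
\[
\langle[Rx_3,Rx_1],x_2\rangle+\langle[Rx_1,Rx_2],x_3\rangle .
\]
By \eqref{YB} its cyclic sum is $-\frac12\langle[x_1,x_2],x_3\rangle=0$. Hence $\omega$ is closed.
\end{proof}

\begin{corollary}
A subspace $V$ lies on the leaf of $W$ if and only if $V=bW$ for some $b\in\Bor$ which induces isometries $W\to V$ and $\Hc/W\to\Hc/V$ and satisfies $Pb^*bQ\in\J'$.
\end{corollary}

\begin{proof}
The operator $b=u^{-1}(1+y)$ of \eqref{Phi} has these properties, with $Pb^*bQ=y$. Conversely, given such an operator $b$, the operator $u^{-1}:=P_VbP+Q_VbQ$ is unitary and $ub=1+Pb^*bQ$.
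\end{proof}

\section{Closures of the symplectic leaves}

We show in this Section that the closure of a leaf is defined by Schubert conditions, once dimensions are replaced by relative dimensions.

\subsection{Relative dimensions and Schubert conditions}
If $V$ and $W$ are closed subspaces with $P_V-P_W$ compact, let $[V:W]$ be the index of the Fredholm operator $P_W:V\to W$. It is additive and locally constant, and it vanishes if $V=gW$ with $g$ invertible and $g-1$ compact (see \cite{ASS94}).

We call $V$ and $W$ \textbf{commensurable} if $V\cap W$ has finite codimension in both. In that case $[V:W]$ is the difference of the two codimensions, and $V+F_n$ is closed if and only if $W+\Hc_+$ is. If these sums are closed, then
\begin{equation}\label{modular}
[V:W]=[V\cap F_n:W\cap F_n]+[V+F_n:W+F_n].
\end{equation}
Let $\GL_N$ be the group of invertible operators $g$ with $g-1=\Pi_N(g-1)\Pi_N$, and put
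\[
\Oc_W=\{V\in\Gr_\J:\ P_V-P_W\in\J_0,\ [V:W]=0\}.
\]

\begin{lemma}\label{OW}
The set $\Oc_W$ is closed and contains $\Lc_W$, and $\bigcup_N\GL_NW$ is dense in it.
\end{lemma}

\begin{proof}
Closedness is clear. If $u\in\mathrm U_\dg$, then $u^{\pm1}-1\in\g_0$, so $Qu^{\pm1}P\in\J_0$ and $[P,u]\in\J_0$. Hence $u^{-1}W\in\Oc_W$. For $V\in\Oc_W$, the operator $P_VP+Q_VQ\in1+\J_0$ is the direct sum of two Fredholm operators $W\to V$ and $W^\perp\to V^\perp$ of index zero. A finite rank correction gives an invertible $g\in1+\J_0$ with $gW=V$. Finally $\Pi_N(g-1)\Pi_N\to g-1$ in $\J$.
\end{proof}

When $W+\Hc_+$ is closed, we write $V\preceq W$ if $V\in\Oc_W$ and, for every $n\in\mathbb Z$,
\begin{equation}\label{schubert}
P_{V\cap F_n}-P_{W\cap F_n}\text{ is compact}\quad\text{and}\quad[V\cap F_n:W\cap F_n]\ge0 .
\end{equation}

\begin{theorem}\label{closure}
Let $W\in\Gr_\J$.
\begin{enumerate}
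\item If $W+\Hc_+$ is not closed, then $\overline{\Lc_W}=\Oc_W$.
\item If $W+\Hc_+$ is closed, then $\overline{\Lc_W}=\{V:V\preceq W\}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{ranks}
The numbers $r_n(W)=\operatorname{rank}E_n^\perp P=\dim W/(W\cap F_n)\le\infty$ are $\Bor$-invariant and lower semicontinuous. Suppose that $\J\ne L_\infty$. The sum $W+\Hc_+$ is closed exactly when the compact operator $p_-P$ has closed range, that is, when the $r_n(W)$ are finite. Condition \eqref{schubert} then reads $r_n(V)\le r_n(W)$, and it forces both $V$ and $W$ to be commensurable with $\Hc_+$. For $\J\neq L_\infty$, both cases of the Theorem therefore say that
\[
\overline{\Lc_W}=\{V\in\Oc_W:\ r_n(V)\le r_n(W)\text{ for all }n\}.
\]
\end{remark}

\subsection{Invariance of the closure of a leaf}
Part (3) of the next Lemma is a flow invariance statement of Nagumo type. We prove it by an ordering argument as in \cite{BB76}.

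\begin{lemma}\label{invariance}
Let $W\in\Gr_\J$ and $Y=\overline{\Lc_W}$.
\begin{enumerate}
\item If $\beta$ is bounded and triangular and $Q\beta P\in\J_0$, then $Q\beta P\in\overline{\Ran\pi_W^\sharp}$.
\item The set $Y$ is a union of leaves.
\item One has $e^\beta Y\subset Y$ for every triangular operator $\beta$ of finite rank.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\xi$ be a covector vanishing on $\Ran\pi_W^\sharp$. By skew-symmetry and Lemma~\ref{kernel}, $\xi^\natural\in\kg_W$. Then $\xi(Q\beta P)=\tau(\xi^\natural\beta)=0$, because $\xi^\natural\beta$ has zero diagonal. Apply the Hahn--Banach theorem.

(2) Let $V_j\to V$ with $V_j\in\Lc_W$, and let $y\in\nil_V$. Then $y_j=P_{V_j}yQ_{V_j}\in\nil_{V_j}$ tends to $y$ in $\ag$. Hence $\Phi_V(y)=\lim\Phi_{V_j}(y_j)\in Y$.

(3) Let $V\in Y$. By (2) the curves $h\mapsto\Phi_V(hy)$ lie in $Y$, and by (1) their initial velocities approximate that of $h\mapsto e^{h\beta}V$. Hence
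\begin{equation}\label{tangent}
d(e^{h\beta}V,Y)=o(h)\qquad(h\to0).
\end{equation}
The identity $Q_{gV'}P_{gV}=Q_{gV'}\,g\,Q_{V'}P_V\,g^{-1}P_{gV}$ and \eqref{diff} show that the maps $e^{t\beta}$, $|t|\le1$, have a common Lipschitz constant $C$ on $\Gr_\J$. Fix $V_0\in Y$ and $\eps>0$. Order $[0,1]\times Y$ by
\[
(t,V)\le(t',V')\iff d(e^{-t\beta}V,e^{-t'\beta}V')\le\eps(t'-t).
\]
Since $Y$ is complete, every chain converges to an upper bound. So there is a maximal element $(t,V)\ge(0,V_0)$, and \eqref{tangent} forces $t=1$. Thus $d(e^\beta V_0,Y)\le C\eps$ for every $\eps>0$.
\end{proof}

By (2), the relation $V\in\overline{\Lc_W}$ is transitive. We use this freely below.

\subsection{The case where $W+\Hc_+$ is not closed}

\begin{proof}[Proof of Theorem~\ref{closure}(1)]
Let $Y=\overline{\Lc_W}$. It suffices to show that $gW\in Y$ for every invertible operator $g=1+c|i\rangle\langle j|$, where $c\in\mathbb C$ and $i,j\in\mathbb Z$. Indeed, these operators generate $\bigcup_N\GL_N$, the hypothesis passes from $W$ to $gW$, and Lemma~\ref{OW} applies.

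Fix $N>|i|,|j|$ and $\eps>0$, and put $A=p_+Qp_+$. The range of $Qp_+$ is not closed, so the spectral subspace of $A$ for $(0,\eps^4)$ is infinite-dimensional. It therefore contains a vector $w\neq0$ satisfying the finitely many linear conditions
\[
w\in F_N,\qquad f:=p_-Qw\in F_{-N}^\perp,\qquad\langle j|Pw\rangle=0.
\]
Normalize it by $\|Qw\|=1$. Then $\|Aw\|\le\eps^2$ and $f=Qw-Aw$, so
\[
\|Pf\|\le\eps^2,\qquad|\langle f|Qw\rangle-1|\le\eps^4 .
\]
The operators $\beta_1=\eps|w\rangle\langle j|$ and $\beta_2=c\eps^{-1}|i\rangle\langle f|$ are triangular with square zero. By Lemma~\ref{invariance}, $W_\eps=(1+\beta_2)(1+\beta_1)W$ lies in $Y$. Now
\[
(1+\beta_1)\bigl(1-\eps|Pw\rangle\langle j|\bigr)=1+\eps|Qw\rangle\langle j|,
\]
and the second factor on the left maps $W$ onto itself. Hence $W_\eps=g_\eps W$, where
\[
g_\eps=1+\eps|Qw\rangle\langle j|+c\eps^{-1}|i\rangle\langle Pf|+c\,\langle f|Qw\rangle\,|i\rangle\langle j| .
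\]
Since $\|g_\eps-g\|_1\to0$ as $\eps\to0$, we get $gW\in Y$.
\end{proof}

\subsection{The case where $W+\Hc_+$ is closed}
Here $Qp_+$ has closed range, so the spectrum of $1-p_+Pp_+$ misses an interval $(0,\gamma)$ with $0<\gamma<1$. For $V\in\Oc_W$ and $n\in\mathbb Z$, the operator $1-E_nP_VE_n$ is a compact perturbation of $1-p_+Pp_+$, and its kernel is $V\cap F_n$. Its spectrum in $(0,\gamma)$ consists of isolated eigenvalues of finite multiplicity. For $0<\delta<\gamma$, let $K_n(V,\delta)\subset F_n$ be its spectral subspace for $[0,\delta]$. The projection onto this subspace differs from $P_{W\cap F_n}$ by a compact operator.

\begin{lemma}\label{upper}
The set $\{V:V\preceq W\}$ is closed and contains $\Lc_W$.
\end{lemma}

\begin{proof}
Condition \eqref{schubert} implies $[K_n(V,\delta):W\cap F_n]\ge0$ for all $\delta\in(0,\gamma)$. Conversely, this index drops at each eigenvalue as $\delta$ decreases. If it is non-negative for arbitrarily small $\delta$, then $K_n(V,\delta)=V\cap F_n$ for small $\delta$, and \eqref{schubert} holds. If $V_j\to V$ and $\delta$ is not in the spectrum of $1-E_nP_VE_n$, the corresponding spectral projections converge in norm. This proves closedness.

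Let $V=\Phi_W(y)=bW$, so that $V\cap F_n=b(W\cap F_n)$. If $\J\ne L_\infty$, then $V\preceq W$ because $r_n(V)=r_n(W)$. If $\J=L_\infty$, then $y\in L_1$, so $b-1$ is compact and again $V\preceq W$.
\end{proof}

\begin{lemma}\label{commensurable}
If $V\preceq W$ and $V$ is commensurable with $W$, then $V\in\overline{\Lc_W}$.
\end{lemma}

\begin{proof}
Let $Y=\overline{\Lc_W}$. For non-zero vectors $x\in W^\perp$ and $\phi\in W$, let $\ell(x,\phi)$ be the projective line of subspaces lying strictly between $W\cap\phi^\perp$ and $W+\mathbb Cx$. It is the closure of $\{(1+t|x\rangle\langle\phi|)W:t\in\mathbb C\}$.

\emph{Step 1. If $x\in QF_n$ and $\phi\in PF_{n+1}^\perp$ for some $n$, then $\ell(x,\phi)\subset Y$.} Write $x=Qx'$ and $\phi=P\phi'$ with $x'\in F_n$ and $\phi'\in F_{n+1}^\perp$. The operator $\beta=|x'\rangle\langle\phi'|$ is triangular. One has $e^{t\beta}=1+c(t)\beta$, where $c(t)$ omits at most one value as $t$ runs over $\mathbb C$. The subspaces $e^{t\beta}W$ are thus dense in $\ell(x,\phi)$, and they lie in $Y$ by Lemma~\ref{invariance}.

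\emph{Step 2. The Lemma holds if $V\cap W$ has codimension one in $W$.} Choose non-zero vectors $\phi\in W\ominus(V\cap W)$ and $x\in(V+W)\ominus W$, so that $V\in\ell(x,\phi)$. We claim that for every $n$, either $x\in QF_n$ or $\phi\in PF_n^\perp$. Indeed, if $x\notin QF_n$, then $V\cap F_n\subset W\cap F_n$, and equality holds by \eqref{schubert}. So $\phi$ lies in $(W\cap F_n)^\perp$, which equals $W^\perp+F_n^\perp$ because $W+F_n$ is closed.

If the set $\{n:x\in QF_n\}$ has a largest element, Step~1 applies. Otherwise this set is $\mathbb Z$ or is empty. In the first case apply Step~1 to $(x,PE_n^\perp\phi)$ and let $n\to+\infty$. In the second case apply it to $(QE_nx,\phi)$ and let $n\to-\infty$.

\emph{Step 3. The general case.} Let $L=(V+W)/(V\cap W)$, and let $L_n$ be the image of $(V+W)\cap F_n$ in $L$. A subspace $X$ between $V\cap W$ and $V+W$, with image $\bar X$, satisfies
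\[
\dim(\bar X\cap L_n)=[X\cap F_n:V\cap W\cap F_n].
\]
Hence $\dim\bar V=\dim\bar W$ and $\dim(\bar V\cap L_n)\ge\dim(\bar W\cap L_n)$ for all $n$. By the classical description of Schubert varieties, $\bar V$ lies in the closure of the orbit of $\bar W$ under the stabilizer of the chain $(L_n)$ in $\GL(L)$. This stabilizer is generated by elementary matrices, which differ from $1$ by an operator of rank one. Such a generator preserves all the numbers $\dim(\bar X\cap L_n)$, and it either fixes $\bar X$ or moves it to a subspace meeting it in codimension one. By repeated use of Step~2 the whole orbit lies in $Y$, and so does $V$.
\end{proof}

The last step uses an indefinite Hermitian form to impose many rank conditions at once. For matrices, this device appears in van der Veen's method of low rank approximation \cite{vdV96}.

\begin{proof}[Proof of Theorem~\ref{closure}(2)]
By Lemmas~\ref{upper} and~\ref{commensurable}, it suffices to approximate a given $V\preceq W$ by subspaces $V''\preceq W$ commensurable with $W$. If $\J\ne L_\infty$, then $V$ itself is commensurable with $W$ by Remark~\ref{ranks}. So let $\J=L_\infty$, and fix $0<\delta<\gamma$. By Lemma~\ref{OW} there are $N$ and $V'\in\GL_NW$ with $\|P_{V'}-P_V\|^2<\delta$. Note that
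\[
V'\cap F_N=W\cap F_N,\qquad V'+F_{-N}=W+F_{-N}.
\]

Consider the Hermitian form $\Omega(v)=\delta\|v\|^2-\|Q_{V'}v\|^2$ and the spaces $K_n=K_n(V',\delta)$. The form is non-negative on $K_n$, non-positive on $F_n\ominus K_n$, and positive on $V\setminus\{0\}$. So the projection $V\cap F_n\to K_n$ is injective, and \eqref{schubert} gives
\begin{equation}\label{Kn}
[K_n:W\cap F_n]\ge[V\cap F_n:W\cap F_n]\ge0 .
\end{equation}
Since $V'\cap F_n$ is commensurable with $W\cap F_n$, it has finite codimension in $K_n$. Hence $V'$ has finite codimension in $M=V'+\sum_{|n|\le N}K_n$.

For a closed subspace $X\subset M$, let $\kappa(X)$ be the largest dimension of a negative definite subspace of $X$. It is at most the codimension of any non-negative subspace of $X$, and $\kappa(M)=\dim M/V'$. We claim that every closed non-negative subspace $C$ of finite codimension in $X$ lies in one of codimension $\kappa(X)$. Indeed, write $X=X_+\oplus X_-$, where $X_-$ is negative definite of dimension $\kappa(X)$ and $X_+$ is its $\Omega$-orthogonal complement, which is non-negative. Then $C$ is the graph of a contraction from a subspace of $(X_+,\Omega)$ to $(X_-,-\Omega)$. Extend it to a contraction on $X_+$ by orthogonal projection in the Hilbert space completion, and take the graph.

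Starting from $V'\cap F_N$, we can thus choose non-negative subspaces
\[
V'\cap F_N\subset C_N\subset C_{N-1}\subset\dots\subset C_{-N}\subset V'',
\]
where $C_n$ has codimension $\kappa(M\cap F_n)$ in $M\cap F_n$ and $V''$ has codimension $\kappa(M)$ in $M$. Then $V''$ is commensurable with $W$, and $[V'':W]=[V'':V']=0$. It satisfies \eqref{schubert}:
\begin{itemize}
\item for $n\ge N$, because $V''\cap F_n\supset W\cap F_n$;
\item for $|n|\le N$, by \eqref{Kn}, because $V''\cap F_n\supset C_n$ and $[C_n:K_n]\ge0$;
\item for $n\le-N$, by \eqref{modular}, because $V''\subset M\subset W+F_n$.
\end{itemize}
Finally, $\Omega\ge0$ on $V''$ means that the projection $V''\to V'$ is bounded below by $\sqrt{1-\delta}$. Having index zero it is invertible, so its adjoint has the same lower bound. Thus $\|Q_{V'}P_{V''}\|$ and $\|Q_{V''}P_{V'}\|$ are at most $\sqrt\delta$, and \eqref{diff} gives $\|P_{V''}-P_V\|\le3\sqrt\delta$.
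\end{proof}

\section{Schubert cells and orbits of the triangular group}

In this Section we assume that $\J=\J_0$. This covers $L_p$ for $1\le p<\infty$, as well as the ideal $\mathcal K$ used in \cite{SW85}.

\subsection{Schubert varieties of infinite diagrams}
The \textbf{index} $k=[W:\Hc_+]$ is $\Bor$-invariant, because $p_+bP-b_{++}P$ is compact for $b\in\Bor$. One has $r_n(W)\le r_{n+1}(W)\le r_n(W)+1$. If $r_n(W)$ is finite, then $r_n(W)-n-k$ is the codimension of $W\cap F_n$ in $F_n$. It follows that
\[
\lambda(W)=\{(i,j)\in\mathbb Z_{>0}^2:\ r_{j-i-k}(W)\ge j\}
\]
is a \textbf{Young diagram}, that is, a possibly infinite lower subset of $\mathbb Z_{>0}^2$ for the product order. It has $r_n(W)-\max(0,n+k)$ boxes on the diagonal $j-i=n+k$. For subspaces of the same index, $\lambda(V)\subset\lambda(W)$ is therefore equivalent to $r_n(V)\le r_n(W)$ for all $n$. We define the \textbf{Schubert variety}
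\[
X_{k,\lambda}=\{V\in\Gr_\J:\ [V:\Hc_+]=k,\ \lambda(V)\subset\lambda\},
\]
which is closed and $\Bor$-invariant.

The diagram $\lambda(W)$ is finite exactly when $W$ belongs to
\[
\Gr_0=\{W:\ F_N\subset W\subset F_{-N}\text{ for some }N\}.
\]
On $F_{-N}/F_N$ the group $\Bor$ acts through all triangular matrices with positive diagonal. Its orbits in $\Gr_0$ are therefore the classical \textbf{Schubert cells}, one for each index and each finite diagram. These are the cells of \cite{PS88} and \cite{T20}.

\begin{lemma}\label{truncation}
If $X\subset\Gr_\J$ is closed and $\Bor$-invariant, then $X\cap\Gr_0$ is dense in $X$.
\end{lemma}

\begin{proof}
Let $W\in X$. For large $m$ the Fredholm operator $E_{-m}:W\to F_{-m}$ is injective, and finitely many basis vectors span a complement to its range. Let $S$ be the closed span of the other basis vectors of $F_{-m}$. Then $W=(1+Z)S$ with $Z\in Q_S\J P_S$.

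Take $N$ with $F_N\subset S\subset F_{-N}$, and put $b_\eps=\eps^{-1}E_N+\Pi_N+\eps E_{-N}^\perp\in\Bor$. Then $b_\eps W$ is the graph of $(\Pi_N+\eps E_{-N}^\perp)Z(\Pi_N+\eps E_N)$. Letting $\eps\to0$ shows that $(1+\Pi_NZ\Pi_N)S\in X\cap\Gr_0$. These subspaces tend to $W$ as $N\to\infty$.
\end{proof}

\begin{theorem}\label{varieties}
If $W$ has index $k$ and diagram $\lambda$, then
\[
\overline{\Lc_W}=\overline{\Bor W}=X_{k,\lambda}.
\]
For every $k$ and every Young diagram $\lambda$, the subspaces with diagram $\lambda$ form a dense $G_\delta$ in $X_{k,\lambda}$. In particular every pair $(k,\lambda)$ occurs, and the leaf of a generic point is dense among the subspaces of the same index.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{closure}, Remark~\ref{ranks} and the inclusions $\Lc_W\subset\Bor W\subset X_{k,\lambda}$.

Fix a box of $\lambda$. The subspaces in $X_{k,\lambda}$ whose diagram contains this box form an open subset. It contains the cell of every finite diagram $\mu\subset\lambda$ containing the box. By the first assertion its closure contains the cells of all finite diagrams $\mu\subset\lambda$, so it is dense by Lemma~\ref{truncation}. We conclude by Baire's theorem.
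\end{proof}

\subsection{Asymptotic invariants of a leaf}
For $n\ge0$ put
\[
\eps_n^-(W)=\|E_{-n}^\perp P\|,\qquad\eps_n^+(W)=\|E_nQ\| .
\]
Both sequences decrease to $0$, and $W\in\Gr_0$ if and only if both vanish eventually.

They are exchanged by the diffeomorphism $W\mapsto\sigma W^\perp$, where $\sigma|n\rangle=|{-1-n}\rangle$. This symmetry transforms the action of $b\in\Bor$ into that of $\sigma(b^*)^{-1}\sigma\in\Bor$. It sends $\Phi_W(y)$ to $\Phi_{\sigma W^\perp}(-\sigma y^*\sigma)$, because $1+y=ub$ implies $1-y^*=u(b^*)^{-1}$. It therefore permutes the orbits, the leaves and the characteristic subspaces. When $W\notin\Gr_0$, we may thus assume in the proofs below that $\eps_n^-(W)>0$ for all $n$.

\begin{lemma}\label{asymptotic}
For $b\in\Bor$ one has $\eps_n^\pm(bW)\le\|b\|\,\|b^{-1}\|\,\eps_n^\pm(W)$. For $V\in\Lc_W$ one has $\eps_n^\pm(V)=(1+o(1))\,\eps_n^\pm(W)$ as $n\to\infty$.
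\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\eps_n^-$. Let $b_n$ be the compression of $b$ to $F_{-n}^\perp$. Then $E_{-n}^\perp b=b_nE_{-n}^\perp$, which gives the first assertion. If $b$ is as in \eqref{Phi}, it maps $W$ isometrically onto $V=bW$, so $\eps_n^-(V)=\|b_nE_{-n}^\perp P\|$. Moreover $\|b_n-1\|\to0$, because $(b-1)_{--}$ is compact.
\end{proof}

\begin{proposition}\label{transverse}
If $W\notin\Gr_0$, there is a bounded real diagonal operator $\beta$ such that the subspaces $e^{t\beta}W$, $t\in\mathbb R$, lie on pairwise distinct leaves, and such that $Q\beta P\notin\Ran\pi_W^\sharp$.
\end{proposition}

\begin{proof}
Assume that $\eps_n^-(W)>0$ for all $n$. Choose $N$ with $\theta:=\eps_N^-(W)<1$, and let $\beta=E_{-N}^\perp$. For $t>0$ and a unit vector $w\in W$,
\[
\|e^{t\beta}w\|^2\le1+(e^{2t}-1)\theta^2=:c^2<e^{2t}.
\]
Hence $\eps_n^-(e^{t\beta}W)\ge e^tc^{-1}\eps_n^-(W)$ for $n\ge N$, and $e^{t\beta}W\notin\Lc_W$ by Lemma~\ref{asymptotic}. The conditions $\eps_n^->0$ and $\eps_N^-<1$ also hold for each $e^{s\beta}W$. This proves the first assertion.

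Suppose that $Q\beta P=\pi^\sharp_Wy$ with $y\in\nil_W$. The triangular operator $A=\beta+\pb y$ then preserves $W$. On $W$ it equals $P(\beta-\pu y)P$, whose Hermitian part is $P\beta P\le\theta^2$. Hence $\|e^AP\|\le e^{\theta^2}$. The compressions $A_n$ of $A$ to $F_{-n}^\perp$ satisfy $\|A_n-1\|\to0$, and
\[
e^{A_n}E_{-n}^\perp P=E_{-n}^\perp P\,e^AP .
\]
Taking norms gives $(e-o(1))\,\eps_n^-(W)\le e^{\theta^2}\eps_n^-(W)$, which is impossible.
\end{proof}

The second assertion shows that the orbit of $W\notin\Gr_0$ is not even tangent to the characteristic distribution. Its failure to be a leaf therefore does not depend on how leaves are defined.

\subsection{Leaves versus orbits}

\begin{theorem}\label{cells}
For $W\in\Gr_\J$ the following assertions are equivalent:
\begin{enumerate}
\item $W$ lies in a Schubert cell;
\item $\Lc_W=\Bor W$;
\item $\Lc_W$ is finite-dimensional;
\item $\Ran\pi_W^\sharp$ is closed;
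\item the symplectic form of $\Lc_W$ is strong.
\end{enumerate}
If they fail, $\Bor W$ contains a continuum of leaves, each of them dense in $\Bor W$.
\end{theorem}

\begin{proof}
By \eqref{sharp} and Lemma~\ref{invariance}(1), $\Ran\pi_W^\sharp$ is a dense subspace of $Q\bg P$. This gives $(1)\Rightarrow(3)\Rightarrow(4)$, and Proposition~\ref{transverse} then gives $(4)\Rightarrow(1)$. On a Schubert cell the characteristic subspace is thus the whole tangent space of the cell. The leaves contained in the cell are therefore open in it. Since the cell is connected, $(1)\Rightarrow(2)$. Proposition~\ref{transverse} gives $(2)\Rightarrow(1)$ and, with Theorem~\ref{varieties}, the last assertion.

Clearly $(3)\Rightarrow(5)$. The map $\pi^\sharp$ has finite rank on the dense set $\Gr_0$, so by continuity it is compact everywhere. The map $\nil_W/\kg_W\to(\nil_W/\kg_W)^*$ defined by $\omega$ at $W$ factors through $\pi_W^\sharp$, so it is compact too. It can be an isomorphism only in finite dimensions, whence $(5)\Rightarrow(3)$.
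\end{proof}

The next result explains why the leaves are described by charts and not by a list of parameters. Its proof adapts the topological zero-one law \cite[Section~8]{Ke95}.

\begin{theorem}\label{wild}
Let $\lambda$ be infinite and $X=X_{k,\lambda}$. Every $\Bor$-orbit contained in $X$ is meagre in $X$. Every Borel function $X\to\mathbb R$ which is constant on leaves is constant on a comeagre set. Consequently no countable family of such functions separates the leaves.
\end{theorem}

\begin{proof}
Write $X=\overline{\Bor W}$ with $W\notin\Gr_0$. By symmetry we may assume that $r_n(W)\ge1$ for all $n$. By Lemma~\ref{asymptotic}, the orbit of $V_0\in X$ is covered by the closed sets
\[
X_C=\{V\in X:\ \eps_n^-(V)\le C\eps_n^-(V_0)\text{ for all }n\},\qquad C=1,2,\dots
\]
Let $V\in X\cap\Gr_0$, let $m$ be maximal with $V\subset F_m$, and let $v$ be a unit vector in $V\ominus(V\cap F_{m+1})$. For $\theta>0$ and large $n$ put
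\[
V'=(V\cap F_{m+1})\oplus\mathbb C\bigl(v+\theta|{-n-1}\rangle\bigr).
\]
Then $r_l(V')=r_l(V)$ for $l>m$ and $r_l(V')\le1$ for $l\le m$, so $V'\in X$. Moreover $d(V,V')\le2\theta$ and $\eps_n^-(V')=\theta(1+\theta^2)^{-1/2}$. For large $n$ this gives $V'\notin X_C$. By Lemma~\ref{truncation}, $X_C$ has empty interior in $X$. Hence the orbits, and with them the leaves, are meagre.

Let $\mathcal G=\{(V,y):V\in X,\ y\in\nil_V\}$, a closed subset of $X\times\ag$. The projection $s(V,y)=V$ is open, because $V'\mapsto(V',P_{V'}yQ_{V'})$ is a continuous section through $(V,y)$. If $1+y=ub$, then $1-u^{-1}yu=u^{-1}b^{-1}$. So $(V,y)\mapsto(bV,-u^{-1}yu)$ is a continuous involution of $\mathcal G$, and the map $t(V,y)=\Phi_V(y)$ is open as well.

Let $A\subset X$ be a Borel union of leaves, so that $s^{-1}A=t^{-1}A$. Suppose that $A$ is neither meagre nor comeagre. Then it is comeagre in a non-empty open set $O$ and meagre in a non-empty open set $O'$. Since $X$ has a dense leaf, the open set $s^{-1}O\cap t^{-1}O'$ is not empty. Preimages of meagre sets under continuous open maps are meagre, so $s^{-1}A$ is both meagre and comeagre in this open set. This contradicts Baire's theorem. Applying the resulting dichotomy to the sets $\{f\le r\}$, $r\in\mathbb Q$, shows that a Borel function $f$ constant on leaves is constant on a comeagre set. Countably many such functions are simultaneously constant on a comeagre set, which cannot lie in one leaf.
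\end{proof}

\begin{remark}
For $\J=L_2$, the operator $b$ in \eqref{Phi} lies in $1+L_2$, so $\Lc_W\subset\Bor_\res^+W\subset\Bor W$. The operators $e^{t\beta}$ of Proposition~\ref{transverse} belong to $\Bor^+_\res$. Hence Theorems~\ref{varieties}, \ref{cells} and~\ref{wild} remain true with $\Bor^+_\res$ in place of $\Bor$.
\end{remark}

\begin{remark}
Let $\Hc=L^2(\mathbb S^1)$ with $|n\rangle=z^n$. The KdV flow of \cite{SW85} is multiplication by $e^{tz^3}\in\Bor$, so it preserves every Schubert variety. It does not preserve the leaves. Indeed, for $0<a<1$ and $0<\mu<1$ consider the one-soliton subspace
\[
W_\mu=\{f\in z^{-1}\Hc_+:\ f(-a)=\mu f(a)\}.
\]
The flow replaces $\mu$ by $e^{-2a^3t}\mu$. The subspace $W_\mu$ is the orthogonal complement in $F_{-1}$ of $v=\sum_{m\ge-1}((-1)^m-\mu)a^mz^m$. For even $n\ge0$ we find
\[
\eps_n^+(W_\mu)^2=\frac{\|E_nv\|^2}{\|v\|^2}=a^{2n+2}\,\frac{s+a^2}{1+a^2s},\qquad s=\Bigl(\frac{1-\mu}{1+\mu}\Bigr)^2 .
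\]
The last fraction is independent of $n$ and injective in $\mu\in(0,1)$. By Lemma~\ref{asymptotic}, the subspaces $W_\mu$ lie on pairwise distinct leaves. Hence the KdV flow is not Hamiltonian for the Bruhat--Poisson structure on any neighbourhood of these points.
\end{remark}

\begin{thebibliography}{BCST08}

\bibitem[ASS94]{ASS94} J.~Avron, R.~Seiler, B.~Simon, \emph{The index of a pair of projections}, J. Funct. Anal. 120 (1994), 220--237.

\bibitem[Bel09]{Bel09} D.~Belti\c t\u a, \emph{Iwasawa decompositions of some infinite-dimensional Lie groups}, Trans. Amer. Math. Soc. 361 (2009), 6613--6644.

\bibitem[BGT18]{BGT18} D.~Belti\c t\u a, T.~Goli\'nski, A.~B.~Tumpach, \emph{Queer Poisson brackets}, J. Geom. Phys. 132 (2018), 358--362.

\bibitem[BCST08]{BCST08} F.~Bonechi, N.~Ciccoli, N.~Staffolani, M.~Tarlini, \emph{On the integration of Poisson homogeneous spaces}, J. Geom. Phys. 58 (2008), 1519--1529.

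\bibitem[BB76]{BB76} H.~Brezis, F.~E.~Browder, \emph{A general principle on ordered sets in nonlinear functional analysis}, Adv. Math. 21 (1976), 355--364.

\bibitem[GO10]{GO10} T.~Goli\'nski, A.~Odzijewicz, \emph{Hierarchy of Hamilton equations on Banach Lie--Poisson spaces related to restricted Grassmannian}, J. Funct. Anal. 258 (2010), 3266--3294.

\bibitem[GT25]{GT25} T.~Goli\'nski, A.~B.~Tumpach, \emph{Banach Poisson--Lie groups, Lax equations and the AKS theorem in infinite dimensions}, arXiv:2511.02107.

\bibitem[Ke95]{Ke95} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[Lu99]{Lu99} J.-H.~Lu, \emph{Coordinates on Schubert cells, Kostant's harmonic forms, and the Bruhat Poisson structure on $G/B$}, Transform. Groups 4 (1999), 355--374.

\bibitem[LW90]{LW90} J.-H.~Lu, A.~Weinstein, \emph{Poisson Lie groups, dressing transformations, and Bruhat decompositions}, J. Differential Geom. 31 (1990), 501--526.

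\bibitem[OR03]{OR03} A.~Odzijewicz, T.~S.~Ratiu, \emph{Banach Lie--Poisson spaces and reduction}, Comm. Math. Phys. 243 (2003), 1--54.

\bibitem[PS88]{PS88} A.~Pressley, G.~Segal, \emph{Loop Groups}, Oxford University Press, 1988.

\bibitem[R26]{R26} P.~Rahangdale, \emph{Drinfeld correspondence in infinite dimensions}, arXiv:2603.04634.

\bibitem[SW85]{SW85} G.~Segal, G.~Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES 61 (1985), 5--65.

\bibitem[STS85]{STS85} M.~A.~Semenov-Tian-Shansky, \emph{Dressing transformations and Poisson group actions}, Publ. Res. Inst. Math. Sci. 21 (1985), 1237--1260.

\bibitem[Sim79]{Sim79} B.~Simon, \emph{Trace Ideals and Their Applications}, Cambridge University Press, 1979.

\bibitem[Ta26]{Ta26} A.~Tahiri, \emph{Dressing actions and symplectic leaves of Banach Poisson Lie groups}, abstract, XLIII Workshop on Geometric Methods in Physics, Bia\l ystok, 2026.

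\bibitem[TT26]{TT26} A.~Tahiri, A.~B.~Tumpach, \emph{The restricted Schatten-class Grassmannian $\mathrm{Gr}_{\mathrm{res},p}(\mathcal H)$ as affine coadjoint orbit}, arXiv:2605.22512.

\bibitem[T20]{T20} A.~B.~Tumpach, \emph{Banach Poisson--Lie groups and Bruhat--Poisson structure of the restricted Grassmannian}, Comm. Math. Phys. 373 (2020), 795--858. Statements are numbered as in arXiv:1805.03292.

\bibitem[TG23]{TG23} A.~B.~Tumpach, T.~Goli\'nski, \emph{Banach Poisson--Lie group structure on $\mathrm U(\mathcal H)$}, arXiv:2303.11795.

\bibitem[vdV96]{vdV96} A.-J.~van der Veen, \emph{A Schur method for low-rank matrix approximation}, SIAM J. Matrix Anal. Appl. 17 (1996), 139--160.

\end{thebibliography}

\end{document}
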